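\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\I}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title[Short proofs for singular integrals of subordinators]{Short proofs for singular integrals of subordinators and their applications to SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subordinator; singular integral; moment estimates; stochastic convolution; invariant measures; accessibility; Galerkin approximation.}
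\subjclass[2010]{60H15; 60G51; 60G52.}

\begin{abstract}
We give a short proof of the moment estimates of Deng, Schilling and Xu for singular integrals of a general subordinator. After a normalisation, positive and negative moments are read off from the two tails of one random variable with an explicit distribution function. Two parameter ranges in the original statement need a correction, which we supply. We also give short proofs of the applications to SPDEs. In particular, accessibility follows from a single jump of the noise, with no control problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=(S_t)_{t\ge0}$ be a subordinator, that is, a L\'evy process with $S_0=0$ and non-decreasing c\`adl\`ag paths. We exclude $S\equiv0$. Its Bernstein function $\phi$, drift $b$ and L\'evy measure $\nu$ are related by
\[
 \E\,\e^{-rS_t}=\e^{-t\phi(r)},\qquad
 \phi(r)=br+\int_{(0,\infty)}(1-\e^{-rs})\,\nu(\dd s),\qquad r\ge0,
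\]
see \cite{Ber96}. The function $\phi$ is continuous, concave and strictly increasing, and $\phi(0)=0$.

Deng, Schilling and Xu \cite{DSX} studied the pathwise integrals
\begin{equation}\label{eq:I}
 I=\int_0^\infty f(t)\,\dd S_t
\end{equation}
of deterministic, possibly unbounded Borel functions $f:(0,\infty)\to[0,\infty)$. Their central result, \cite[Proposition~4.1]{DSX}, bounds the positive and negative moments of $I$ for power and exponential kernels. We take this to be the main theorem and prove it as Theorem~\ref{thm:main}. Two of its seven assertions are false for some of the stated parameters. We give counterexamples in Remark~\ref{rem:corr} and prove these two assertions in all cases in which they are true. All statement numbers from \cite{DSX} refer to the arXiv version.

The applications in \cite{DSX} concern the equation
\begin{equation}\label{eq:spde}
 \dd X_t=[-AX_t+F(X_t)]\,\dd t+Q(X_{t-})\,\dd W_{S_t},\qquad X_0=x,
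\end{equation}
in a separable Hilbert space $(H,|\cdot|)$. Here $W$ is a cylindrical Wiener process independent of $S$, and the following conditions are in force from Section~\ref{sec:conv} onwards.
\begin{itemize}
\item[\textbf{(A1)}] $Q$ maps $H$ into the Hilbert--Schmidt operators on $H$. It is Lipschitz for $\|\cdot\|_{\HS}$, and $\|Q\|_\infty:=\sup_z\|Q(z)\|_{\HS}<\infty$.
\item[\textbf{(A2)}] $A$ is self-adjoint and $Ae_k=\gamma_ke_k$ for an orthonormal basis $(e_k)$, where $0<\gamma_1\le\gamma_2\le\dots$ and $\gamma_k\to\infty$.
\item[\textbf{(A3)}] $F:H\to H$ is Lipschitz and bounded.
\end{itemize}
Like \cite{DSX}, we start from the standard well-posedness theory \cite[Chapter~9]{PZ07}: there is a unique adapted c\`adl\`ag process with
\[
 X_t=\e^{-tA}x+\int_0^t\e^{-(t-r)A}F(X_r)\,\dd r+Z_t,\qquad
 Z_t=\int_0^t\e^{-(t-r)A}Q(X_{r-})\,\dd W_{S_r},
\]
and these solutions form a Markov family. We reprove all six theorems of \cite{DSX} on this equation. They give (1) moment bounds, a maximal inequality and small ball estimates for $Z$ (Theorems~\ref{thm:mom}--\ref{thm:ball}), (2) an invariant measure (Theorem~\ref{thm:inv}), (3) accessibility (Theorem~\ref{thm:acc}), and (4) convergence of the Galerkin scheme (Theorem~\ref{thm:gal}).

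The only earlier proof of the main theorem that we know is the one in \cite{DSX}. For positive moments it treats constant and singular kernels in turn, rearranges a double integral over two regions, integrates by parts twice and sums two dyadic series. For negative moments it quotes Deng, Schilling and Song \cite[Theorem~2.1]{DSS}. We normalise the integral first and apply a scaling bound for $\phi$ before any integration. All positive moment bounds then come from the single line \eqref{eq:left}, and the negative ones come from the other tail of the same variable. In the applications we dispense with It\^o's formula in $H$, the Burkholder--Davis--Gundy inequality, the control problem and the support theorem on path space. No result of \cite{DSX} or \cite{DSS} is used without proof.

The tools themselves are known. Dividing an exponential variable by $I$ is a classical device; for stable laws see Shanbhag and Sreehari \cite{SS77}, and for the resulting formula for negative moments of $S_t$ see the proof of \cite[Theorem~2.1]{DSS}. Lemma~\ref{lem:potter} is a Potter-type bound, cf.\ \cite[\S2.2]{BGT} and \cite[Remark~4.2]{DSX}. Freezing the subordinator follows Zhang \cite{Zh13} and \cite{DSX}. The idea of jumping towards a target shortly before the terminal time and then staying near it is taken from Wang, Yang, Zhai and Zhang \cite{WYZZ}.

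Throughout, $\int_u^v$ means $\int_{(u,v]}$. Constants $C$ may change from line to line and may depend on $\phi$ and on all fixed parameters. By (A2), the operators $\e^{-tA}$ are contractions and
\begin{equation}\label{eq:smooth}
 \|A^\theta\e^{-tA}\|=\sup_k\gamma_k^\theta\e^{-\gamma_kt}\le C_\theta\,t^{-\theta}\e^{-\gamma_1t/2},\qquad t,\theta>0.
\end{equation}

\section{The zero-one law for integrals against a subordinator}

Let $\xi$ be an exponential random variable of mean one, independent of $S$. The next lemma is the classical formula for the Laplace functional, read as a statement about a distribution function.

\begin{lemma}\label{lem:R}
Let $I$ be as in \eqref{eq:I}, and put $R=\xi/I\in[0,\infty]$ and $\Phi(r)=\int_0^\infty\phi(rf(t))\,\dd t$. Then
\begin{align}
 \Pp(R>r)&=\E\,\e^{-rI}=\e^{-\Phi(r)},&&r>0,\label{eq:law}\\
 \E R^{-p}&=\Gamma(1-p)\,\E I^p,&&p<1.\label{eq:mom}
\end{align}
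\end{lemma}

\begin{proof}
Independence gives $\Pp(\xi>rI)=\E\,\e^{-rI}$ and, as $\E\xi^{-p}=\Gamma(1-p)$, also \eqref{eq:mom}. It remains to show that $\E\,\e^{-rI}=\e^{-\Phi(r)}$. For step functions this holds because the increments of $S$ are independent and stationary. Among functions $f:(0,n]\to[0,n]$, extended by zero, the identity is preserved under pointwise limits by bounded convergence. Hence it holds for all Borel functions of this kind. Now let $(f\wedge n)\I_{(0,n]}$ increase to $f$.
\end{proof}

\begin{proposition}[{\cite[Proposition~2.3]{DSX}}]\label{prop:01}
If $\int_0^\infty\phi(f(t))\,\dd t<\infty$, then $I<\infty$ a.s. Otherwise $I=\infty$ a.s.
\end{proposition}

\begin{proof}
Here we keep the argument of \cite{DSX}. If $\Phi(1)<\infty$, then $\Phi(0+)=0$ by dominated convergence, so $\Pp(R>0)=1$. If $\Phi(1)=\infty$, then $\E\,\e^{-I}=0$.
\end{proof}

\section{Moment formulas for a stable subordinator}

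\begin{proposition}[{\cite[Proposition~3.1]{DSX}}]
Let $\phi(r)=r^\alpha$ with $0<\alpha<1$, and suppose that $m:=\int_0^\infty f(t)^\alpha\,\dd t>0$. Then
\[
 \E I^p=\frac{\Gamma(1-p/\alpha)}{\Gamma(1-p)}\,m^{p/\alpha}\quad\text{for }p<\alpha,
 \qquad \E I^p=\infty\quad\text{for }p\ge\alpha.
\]
\end{proposition}

\begin{proof}
The case $m=\infty$ is covered by Proposition~\ref{prop:01}. Otherwise $\Phi(r)=mr^\alpha$, so $R$ has the law of $(\xi/m)^{1/\alpha}$, and \eqref{eq:mom} reads $\Gamma(1-p)\E I^p=m^{p/\alpha}\E\xi^{-p/\alpha}$. This gives the formula for $p<\alpha$. It also shows that the moment of order $\alpha$, and hence every higher one, is infinite.
\end{proof}

\section{Moment estimates for a general subordinator}\label{sec:main}

We consider the following three estimates, in which $C$ must not depend on $T$:
\begin{align}
 \E\Big[\Big(\int_0^Tt^{-\theta}\,\dd S_t\Big)^p\Big]&\le C\,T^{-p\theta}\big[\phi^{-1}(1/T)\big]^{-p},\label{eq:A}\\
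 \E\big[S_T^p\big]&\le C\big[\phi^{-1}(1/T)\big]^{-p},\label{eq:B}\\
 \E\Big[\Big(\int_0^T\e^{-\lambda t}\,\dd S_t\Big)^p\Big]&\le C\big[\phi^{-1}\big(1/(T\wedge1)\big)\big]^{-p}.\label{eq:C}
\end{align}
Put $\rho(s)=\log_2(\phi(2s)/\phi(s))$. By monotonicity and concavity, $0\le\rho\le1$. We write
\begin{align*}
 \alpha_*&=\inf_{s>0}\rho(s),&\alpha_0&=\liminf_{s\to0}\rho(s),&\alpha_\infty&=\liminf_{s\to\infty}\rho(s),\\
 \beta_*&=\sup_{s>0}\rho(s),&\beta_0&=\limsup_{s\to0}\rho(s),&\beta_\infty&=\limsup_{s\to\infty}\rho(s).
\end{align*}
From now on $T_0>0$ is any fixed number for which $\phi^{-1}(1/T_0)$ is defined; in \cite{DSX}, $T_0=1$. If $\alpha_*>0$ or $\alpha_\infty>0$, then $\phi$ is unbounded and $\phi^{-1}$ is defined everywhere.

\begin{theorem}[{cf.\ \cite[Proposition~4.1]{DSX}}]\label{thm:main}
Let $\theta\ge0$ and $\lambda>0$.
\begin{enumerate}
\item Let $p\le0$ and $\alpha_0>0$. Then \eqref{eq:A} holds for $T\ge T_0$ if and only if its left-hand side is finite at $T=T_0$. This is the case if
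\[
 |p|<T_0\liminf_{s\to\infty}\frac{\phi(s)}{\log s}.
\]
\item If $p\le0$ and $\alpha_\infty>0$, then \eqref{eq:A} holds for $0<T\le1$.
\item If $0\le p<\alpha_*$, then \eqref{eq:B} holds for $T>0$. If $0\le p<\alpha_0$, it holds for $T\ge T_0$.
\item If $0\le p<\alpha_0$ and $\theta<1/\beta_*$, then \eqref{eq:A} holds for $T\ge T_0$.
\item If $0\le p<\alpha_*$ and $\theta<1/\beta_\infty$, then \eqref{eq:A} holds for $0<T\le1$.
\item If $p<0$ and $\alpha_\infty>0$, then \eqref{eq:C} holds for $T>0$.
\item For $p>0$, the $p$-th moment of $\int_0^\infty\e^{-\lambda t}\,\dd S_t$ is finite if and only if $\E S_1^p<\infty$. For $0<p<1$ this is equivalent to $\int_0^1\phi(s)s^{-p-1}\,\dd s<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corr}
Parts ii)--vi) contain the corresponding assertions of \cite{DSX}. The changes in i) and vii) cannot be avoided.

Part i) is stated in \cite{DSX} for all $T\ge1$ and $p\le0$, assuming $\alpha_0>0$ and $\liminf_{s\to\infty}\phi(s)/\log s>0$. The function $\phi(s)=\log(1+s)$ satisfies both conditions, but then $S_1$ is exponential and $\E S_1^{-1}=\infty$. The result quoted there from \cite{DSS} is for sufficiently large $T$ only. Our version says exactly which thresholds $T_0$ are admissible.

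The integral test in vii) is stated in \cite{DSX} for $p>0$ and proved for $p<1$. For $p\ge1$ the integral always diverges, because $\phi(s)\ge s\phi(1)$ on $(0,1]$, whereas the moment is finite for $S_t=t$.
\end{remark}

The indices of $\phi$ enter the proof only through the following bound.

\begin{lemma}\label{lem:potter}
Let $s_0>0$ and let $(J,\alpha,\beta)$ be one of the triples
\[
 \big((0,\infty),\alpha_*,\beta_*\big),\qquad\big((0,s_0],\alpha_0,\beta_0\big),\qquad\big([s_0,\infty),\alpha_\infty,\beta_\infty\big).
\]
For $a<\alpha$ and $c>\beta$ there is a constant $C$ such that
\[
 \frac1C\Big(\frac vu\Big)^a\le\frac{\phi(v)}{\phi(u)}\le C\Big(\frac vu\Big)^c\qquad\text{for all $u\le v$ in $J$.}
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor\log_2(v/u)\rfloor$. Then $\log_2(\phi(v)/\phi(u))$ differs from $\sum_{k=0}^{n-1}\rho(2^ku)$ by at most $1$. We have $a\le\rho\le c$ on $J$ outside a compact subset of $(0,\infty)$. The number of points $2^ku$ in that subset is bounded uniformly in $u$, so the sum lies between $an-C$ and $cn+C$.
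\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\ne0$. Put
\[
 s=\phi^{-1}(1/T),\qquad \psi(v)=\int_0^1\phi(vu^{-\theta})\,\dd u\ \ge\ \phi(v),
\]
and apply Lemma~\ref{lem:R} to $f(t)=s(T/t)^\theta\I_{(0,T]}(t)$. The substitution $t=Tu$ and the relation $T=1/\phi(s)$ give
\begin{equation}\label{eq:key}
 \Pp(R>r)=\e^{-T\psi(sr)}=\exp\Big[-\int_0^1\frac{\phi(sru^{-\theta})}{\phi(s)}\,\dd u\Big].
\end{equation}
By \eqref{eq:mom}, the estimate \eqref{eq:A} says precisely that $\E R^{-p}$ is bounded in $T$. The estimate \eqref{eq:B} is its special case $\theta=0$.

\medskip\noindent
iii), iv), v). The second half of iii) is contained in iv). Choose $a$ and $c$ as follows, with $1/0=\infty$:
\[
\begin{array}{llll}
 \text{iii)}\quad&s>0,&p<a<\alpha_*,\quad&c=2;\\
 \text{iv)}&s\le\phi^{-1}(1/T_0),\quad&p<a<\alpha_0,&\beta_*<c<1/\theta;\\
 \text{v)}&s\ge\phi^{-1}(1),&p<a<\alpha_*,&\beta_\infty<c<1/\theta.
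\end{array}
\]
In each case $a<c$ and $c\theta<1$. Uniformly in the given range of $s$, Lemma~\ref{lem:potter} bounds $\phi(sy)/\phi(s)$ by $Cy^a$ for $y\le1$ and by $Cy^c$ for $y\ge1$. As $1-\e^{-z}\le z$, we get for $0<r\le1$
\begin{equation}\label{eq:left}
 \Pp(R\le r)\le C\int_0^1\big(r^au^{-a\theta}+r^cu^{-c\theta}\big)\,\dd u\le\frac{2C}{1-c\theta}\,r^a.
\end{equation}
Since $a>p$, this bounds $\E R^{-p}=p\int_0^\infty\Pp(R\le r)\,r^{-p-1}\,\dd r$.

\medskip\noindent
ii). Let $q=-p>0$ and $0<a<\alpha_\infty$. Since $s\ge\phi^{-1}(1)$, Lemma~\ref{lem:potter} and \eqref{eq:key} give for $r\ge1$
\begin{equation}\label{eq:right}
 \Pp(R>r)\le\e^{-\phi(sr)/\phi(s)}\le\e^{-r^a/C}.
\end{equation}
This bounds $\E R^q=q\int_0^\infty\Pp(R>r)\,r^{q-1}\,\dd r$.

\medskip\noindent
i). Finiteness at $T_0$ is clearly necessary. For the converse we split the last integral, as in \cite{DSS}. Now $s\le s_0:=\phi^{-1}(1/T_0)$, so \eqref{eq:right} holds for $1\le r\le s_0/s$, with $0<a<\alpha_0$. Since $\psi\ge1/T_0$ on $[s_0,\infty)$, the part of the integral with $r>s_0/s$ is
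\[
 s^{-q}\int_{s_0}^\infty\e^{-T\psi(v)}v^{q-1}\,\dd v
 \le s^{-q}\,\e^{1-T/T_0}\int_{s_0}^\infty\e^{-T_0\psi(v)}v^{q-1}\,\dd v.
\]
The factor $s^{-q}\e^{1-T/T_0}$ is bounded, because $T/T_0=\phi(s_0)/\phi(s)\ge(s_0/s)^a/C$. The integral on the right converges exactly when $\E R^q<\infty$ at $T=T_0$. As $\psi\ge\phi$, it does converge if $q<T_0\liminf_{v\to\infty}\phi(v)/\log v$.

\medskip\noindent
vi). As in \cite{DSX}, use $\int_0^T\e^{-\lambda t}\,\dd S_t\ge\e^{-\lambda}S_{T\wedge1}$ and ii) with $\theta=0$.

\medskip\noindent
vii). We have
\[
 \e^{-\lambda}S_1\le\int_0^\infty\e^{-\lambda t}\,\dd S_t\le\sum_{k\ge0}\e^{-\lambda k}(S_{k+1}-S_k),
\]
and each increment has the law of $S_1$. The first claim follows from the subadditivity of $y^p$ if $p\le1$, and from Minkowski's inequality if $p>1$. For $0<p<1$, Lemma~\ref{lem:R} with $f=\I_{(0,1]}$ gives
\[
 \Gamma(1-p)\,\E S_1^p=p\int_0^\infty\big(1-\e^{-\phi(r)}\big)r^{-p-1}\,\dd r.
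\]
The second claim follows, since $1-\e^{-\phi(r)}\sim\phi(r)$ as $r\to0$.
\end{proof}

\section{Stochastic convolutions}\label{sec:conv}

We write $\Pp^W$ and $\E^W$ for probability and expectation with the path of $S$ frozen. By independence, this is conditioning on $S$. Let $G$ be a bounded, adapted process with values in the Hilbert--Schmidt operators, left-continuous with right limits. The integral $M_t=\int_0^tG_r\,\dd W_{S_r}$ is a limit in probability of Riemann sums, so by Fubini's theorem it can be computed with $S$ frozen. It is then an integral against a Wiener process with a deterministic time change. Thus, under $\Pp^W$, $M$ is a square-integrable martingale, and
\begin{equation}\label{eq:iso}
 \E^W|M_t|^2=\E^W\int_0^t\|G_r\|_{\HS}^2\,\dd S_r,\qquad M_t-M_{t-}=G_t(W_{S_t}-W_{S_{t-}}).
\end{equation}

\subsection{Moments of $Z_t$}

\begin{theorem}[{\cite[Theorem~5.2]{DSX}}]\label{thm:mom}
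Let $p,\theta>0$.
\begin{enumerate}
\item If $p<2\alpha_*$ and $2\theta<1/\beta_\infty$, then $\E|A^\theta Z_t|^p\le Ct^{-p\theta}[\phi^{-1}(1/t)]^{-p/2}$ for $0<t\le1$.
\item If $p<2\alpha_0$ and $2\theta<1/\beta_*$, then $\sup_{t>0}\E|A^\theta Z_t|^p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We make the same reduction as \cite{DSX}. Almost surely $S$ does not jump at $t$, so \eqref{eq:iso} and \eqref{eq:smooth} give
\begin{equation}\label{eq:V}
 \E^W|A^\theta Z_t|^2\le C\int_{(0,t)}(t-r)^{-2\theta}\e^{-\gamma_1(t-r)}\,\dd S_r.
\end{equation}
By \eqref{eq:law}, the last integral has the same Laplace transform, hence the same law, as
\[
 V_t:=\int_0^tr^{-2\theta}\e^{-\gamma_1r}\,\dd S_r.
\]
Since $p<2$, Jensen's inequality yields $\E|A^\theta Z_t|^p\le C\,\E V_t^{p/2}$. Now i) follows from Theorem~\ref{thm:main}\,v). For ii), note that
\[
 V_t\le\int_0^{T_0}r^{-2\theta}\,\dd S_r+T_0^{-2\theta}\int_0^\infty\e^{-\gamma_1r}\,\dd S_r.
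\]
Both terms have a finite moment of order $p/2$, by parts iv) and vii) of Theorem~\ref{thm:main}. Part vii) applies because Lemma~\ref{lem:potter} gives $\phi(s)\le Cs^a$ on $(0,1]$ for some $a>p/2$.
\end{proof}

\subsection{The maximal inequality and small balls}
Put $Z_T^*=\sup_{t\le T}|Z_t|$.

\begin{theorem}[{\cite[Theorem~5.3]{DSX}}]\label{thm:max}
The bound $\E(Z_T^*)^p\le C[\phi^{-1}(1/T)]^{-p/2}$ holds for $T\ge T_0$ if $0<p<2\alpha_0$, and for $T>0$ if $0<p<2\alpha_*$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem~5.5]{DSX}}]\label{thm:ball}
Let $\delta,T>0$.
\begin{enumerate}
\item If $b=0$, then $\Pp(Z_T^*<\delta)>0$.
\item If $0<p<\alpha_*$, then $\Pp(Z_T^*<\delta)\ge1-C[\delta^2\phi^{-1}(1/T)]^{-p}$, with $C$ independent of $\delta$ and $T$.
\end{enumerate}
\end{theorem}

In both theorems $C$ depends on the equation only through $\phi$ and $\|Q\|_\infty$. For $\delta,\kappa\in(0,1)$ and small $T$, part ii) implies the lower bound $\kappa(1-C[\delta^4\phi^{-1}(1/T)]^{-p})>0$ of \cite{DSX}.

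We need the following special case of Kotelenez's maximal inequality \cite{Ko84}. As $A$ is diagonal, it reduces to the usual integration by parts for scalar Ornstein--Uhlenbeck processes.

\begin{lemma}\label{lem:max}
For $G$ as above, $U_t=\int_0^t\e^{-(t-r)A}G_r\,\dd W_{S_r}$ satisfies
\[
 \E^W\sup_{t\le T}|U_t|^2\le16\,\E^W\int_0^T\|G_r\|_{\HS}^2\,\dd S_r.
\]
\end{lemma}

\begin{proof}
The coordinates of $U$ and $M$ in the basis $(e_k)$ are related by
\begin{equation}\label{eq:parts}
 U_t^k=\int_0^t\e^{-\gamma_k(t-r)}\,\dd M_r^k=M_t^k-\int_0^t\gamma_k\e^{-\gamma_k(t-r)}M_r^k\,\dd r.
\end{equation}
Hence $\sup_{t\le T}|U^k_t|\le2\sup_{t\le T}|M^k_t|$. By Doob's inequality, $\E^W\sup_{t\le T}|U_t^k|^2\le16\,\E^W|M_T^k|^2$. Sum over $k$ and use \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:max} and~\ref{thm:ball}]
The lemma gives $\E^W(Z_T^*)^2\le16\|Q\|_\infty^2S_T$. By Jensen's inequality, $\E(Z_T^*)^p\le4^p\|Q\|_\infty^p\E S_T^{p/2}$ for $0<p<2$, so Theorem~\ref{thm:max} follows from Theorem~\ref{thm:main}\,iii). Markov's inequality with exponent $2p$ then gives Theorem~\ref{thm:ball}\,ii).

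If $\eta>0$ is small, Chebyshev's inequality gives $\Pp^W(Z_T^*<\delta)\ge1/2$ on $\{S_T<\eta\}$. For $b=0$ this event has positive probability. Otherwise $\e^{-T\phi(r)}\le\e^{-\eta r}$ for all $r$, which contradicts $\lim_{r\to\infty}\phi(r)/r=b=0$.
\end{proof}

\section{Invariant measures}

\begin{theorem}[{cf.\ \cite[Theorem~6.1]{DSX}}]\label{thm:inv}
If $\int_0^1\phi(s)s^{-1}\,\dd s<\infty$, then \eqref{eq:spde} has an invariant probability measure.
\end{theorem}

The hypothesis of \cite{DSX} is $\alpha_0>0$, which implies ours by Lemma~\ref{lem:potter}. One continuity lemma will give both the Feller property and the convergence of the Galerkin scheme.

\begin{lemma}\label{lem:stab}
Let $X^n$ solve \eqref{eq:spde} with data $(x_n,F_n,Q_n)$, where $Q_n$ and $F_n$ satisfy \textup{(A1)} and \textup{(A3)} with constants independent of $n$. Suppose that $x_n\to x$, $F_n(z)\to F(z)$ and $\|Q_n(z)-Q(z)\|_{\HS}\to0$ for every $z\in H$. Then $\sup_{t\le T}|X_t^n-X_t|\to0$ in probability for every $T>0$.
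\end{lemma}

\begin{proof}
Freeze $S$. The function $u_n(t)=\E^W\sup_{r\le t}|X_r^n-X_r|^2$ is non-decreasing, and it is finite by Lemma~\ref{lem:max}. By bounded convergence,
\[
 \epsilon_n:=|x_n-x|^2+\E^W\!\int_0^T|(F_n-F)(X_r)|^2\,\dd r+\E^W\!\int_0^T\|(Q_n-Q)(X_{r-})\|_{\HS}^2\,\dd S_r
\]
tends to zero. Subtract the two mild equations, and add and subtract $F_n(X_r)$ and $Q_n(X_{r-})$. The Lipschitz bounds, the Cauchy--Schwarz inequality and Lemma~\ref{lem:max} give
\[
 u_n(t)\le C\epsilon_n+C\int_0^tu_n(r-)\,\mu(\dd r),\qquad t\le T,
\]
where $\mu(\dd r)=\dd r+\dd S_r$ and $C$ depends only on $T$ and the Lipschitz constants. Iterate this inequality. Because of the left limits, only the sets $\{0<r_1<\dots<r_k\le T\}$ occur, and by symmetry their $\mu^{\otimes k}$-measure is at most $(T+S_T)^k/k!$. Thus $u_n(T)\le C\epsilon_n\e^{C(T+S_T)}\to0$. Finally, for every $\delta>0$,
\[
 \Pp\Big(\sup_{t\le T}|X_t^n-X_t|>\delta\Big)\le\E\big[1\wedge\delta^{-2}u_n(T)\big]\longrightarrow0.\qedhere
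\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Lemma~\ref{lem:stab} with $F_n=F$ and $Q_n=Q$ shows that $X$ is Feller. By the Krylov--Bogoliubov theorem \cite[\S3.1]{DZ96}, a Feller process has an invariant probability measure if the laws of $X_t$, $t>0$, are tight for one starting point.

Take $x=0$ and $\theta=1/4$. Since $\phi(y)\le y\phi(1)$ for $y\ge1$,
\[
 \int_0^\infty\phi\big(r^{-1/2}\e^{-\gamma_1r}\big)\,\dd r\le\phi(1)\int_0^1r^{-1/2}\,\dd r+\frac1{\gamma_1}\int_0^1\frac{\phi(s)}s\,\dd s<\infty.
\]
So $V_\infty<\infty$ a.s.\ by Proposition~\ref{prop:01}, and \eqref{eq:V} yields
\[
 \sup_{t>0}\Pp\big(|A^{1/4}Z_t|>K\big)\le\E\big[1\wedge CK^{-2}V_\infty\big]\longrightarrow0\qquad\text{as }K\to\infty.
\]
By \eqref{eq:smooth} and (A3), $|A^{1/4}(X_t-Z_t)|$ is bounded by a constant independent of $t$. The sets $\{z:|A^{1/4}z|\le K\}$ are compact because $\gamma_k\to\infty$. This proves tightness.
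\end{proof}

\section{Accessibility by a single jump}

In \cite[Theorem~7.3]{DSX} it is shown that $\Pp(|X_T|<\epsilon)>0$ if $\nu(0,\infty)=\infty$ and
\begin{itemize}
\item[\textbf{(A4)}] $\sup_z\|Q(z)^{-1}\e^{-tA}\|\le Ct^{-\delta}$ for some $\delta>0$ with $\int_{0+}\phi(s^{-2\delta})\,\dd s<\infty$.
\end{itemize}
Under (A4) the range of $Q(z)$ contains that of $\e^{-tA}$, hence every $e_k$, and so it is dense. We need nothing more, and the target can be any point.

\begin{theorem}\label{thm:acc}
Suppose that $\nu(0,\infty)=\infty$ and that $Q(z)$ has dense range for every $z\in H$. Then $\Pp(|X_T-y|<\epsilon)>0$ for all $x,y\in H$ and $T,\epsilon>0$.
\end{theorem}

The strategy is that of the general irreducibility criterion in \cite{WYZZ}, which is proved with stopping times, truncated equations and the strong Markov property. None of these is needed here, because the jump times are deterministic once $S$ is frozen.

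\begin{proof}
Almost every path of $S$ is continuous at $T$ and has a dense set of jump times. Freeze such a path and put $\eta=\epsilon/3$. Choose a jump time $\tau\in(0,T)$ so close to $T$ that
\[
 |\e^{-(T-\tau)A}y-y|+(T-\tau)\|F\|_\infty<\eta,\qquad \|Q\|_\infty^2(S_T-S_\tau)\le\eta^2/2.
\]
By \eqref{eq:parts} and \eqref{eq:iso},
\[
 X_\tau=X_{\tau-}+\sqrt{S_\tau-S_{\tau-}}\,\sum_{k\ge1}g_k\,Q(X_{\tau-})e_k,
\]
where the $g_k$ are independent standard normal variables, independent of $X_{\tau-}$. Given $X_{\tau-}$, the Gaussian series charges every open ball. Indeed, the vectors $Q(X_{\tau-})e_k$ span a dense subspace, so every sufficiently long partial sum is close to the centre with positive probability. The remainder is independent of that sum and tends to zero in mean square. Therefore $B=\{|X_\tau-y|<\eta\}$ satisfies $\Pp^W(B)>0$.

Now write
\[
 X_T=\e^{-(T-\tau)A}X_\tau+\int_\tau^T\e^{-(T-r)A}F(X_r)\,\dd r+N,
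\]
where $N=\int_\tau^T\e^{-(T-r)A}Q(X_{r-})\,\dd W_{S_r}$. The event $B$ is known at time $\tau$, so \eqref{eq:iso} gives $\E^W[\I_B|N|^2]\le\frac12\eta^2\,\Pp^W(B)$. By Chebyshev's inequality,
\[
 \Pp^W\big(B\cap\{|N|<\eta\}\big)\ge\tfrac12\Pp^W(B)>0.
\]
On this event $|X_T-y|<3\eta=\epsilon$. It remains to integrate over $S$.
\end{proof}

\section{Galerkin approximation}

Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. The Galerkin approximation $X^n$ is the solution of \eqref{eq:spde} with data $(\Pi_nx,\Pi_nF,\Pi_nQ\Pi_n)$. It takes values in $\Pi_nH$.

\begin{theorem}[{\cite[Theorem~8.1]{DSX}}]\label{thm:gal}
For every $T>0$, $\sup_{t\le T}|X_t^n-X_t|\to0$ in probability.
\end{theorem}

\begin{proof}
The projections increase neither the bounds nor the Lipschitz constants, and $\Pi_nz\to z$ for all $z\in H$. Moreover,
\[
 \|\Pi_nQ(z)\Pi_n-Q(z)\|_{\HS}^2=\sum_{\max(j,k)>n}\langle Q(z)e_j,e_k\rangle^2\longrightarrow0.
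\]
Hence Lemma~\ref{lem:stab} applies.
\end{proof}

\end{document}
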